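\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\id}{{\bf 1}}
\newcommand{\s}{\sigma}
\newcommand{\Mov}{{\rm Mov}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\rk}{{\rm rk}}

\begin{document}
\title[Generalized cluster complexes: two short proofs]
{Generalized cluster complexes and noncrossing partitions: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a finite root system with reflection group $W$. E.~Tzanaki described the faces of the generalized cluster complex $\Delta^m(\Phi)$ by means of the $m$-divisible noncrossing partitions of $W$, and deduced the $F=M$ identity of F.~Chapoton and D.~Armstrong. We give short, case-free proofs of both theorems which do not assume the case $m=1$. The first rests on two identities for a bilinear form. The second is Taylor's formula for a differential equation in a convolution algebra, and uses no shellings, links or $h$-vectors.
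\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a finite root system of rank $n$, not necessarily crystallographic, with positive roots $\Phi^+$, simple roots $\Pi$ and reflection group $W$. Two families of objects attached to $\Phi$ and an integer $m$ are compared in this paper. One is the generalized cluster complex $\Delta^m(\Phi)$ of S.~Fomin and N.~Reading \cite{FR}, which for $m=1$ is the cluster complex of \cite{FZ}. Its vertex set $\Phi^m_{\ge-1}$ consists of the negative simple roots and of the positive roots taken in $m$ colors. The other is D.~Armstrong's poset $NC_{(m)}(\gamma)$ of $m$-divisible noncrossing partitions \cite{Arm}, which is built from factorizations of a Coxeter element $\gamma$.

E.~Tzanaki \cite{Tz} proved two theorems relating them. For the first, take $\Phi$ irreducible and $m\ge1$. Split $\Pi=\Pi_+\sqcup\Pi_-$ into two sets of mutually orthogonal roots and let $\gamma$ be the associated bipartite Coxeter element. Given $\s\subseteq\Phi^m_{\ge-1}$, put $\s_\pm=\s\cap(-\Pi_\pm)$ and write $\s^i$ for the set of its positive roots of color $i$. If $\tau$ is one of these sets, $w_\tau$ is the product of the corresponding reflections, in decreasing order for the total order $\prec$ of Section \ref{s:pre}.

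\begin{theorem}[{\cite[Theorem 1.1]{Tz}}]\label{main}
A subset $\s$ of $\Phi^m_{\ge-1}$ is a face of $\Delta^m(\Phi)$ exactly when
\[(w_{\s_+}w_{\s^m},\,w_{\s^{m-1}},\ldots,w_{\s^2},\,w_{\s^1}w_{\s_-})\]
belongs to $NC_{(m)}(\gamma)$ and has rank $|\s|$.
\end{theorem}

For $m=1$ the only entry is $w_{\s_+}w_{\s^1}w_{\s_-}$, and the statement is due to T.~Brady and C.~Watt \cite[Section 8]{BW}. Tzanaki reduces the general case to theirs by a case analysis on colors and degrees of roots. Later descriptions of the same kind go through derived categories \cite{BRT} or subword complexes \cite{STW}. The proof in Section \ref{s:faces} needs none of these. It shows that each side of the equivalence expresses the vanishing of a bilinear form on all pairs of elements of $\s$. Its only inputs are Carter's lemma on reflection length and Steinberg's listing of the roots, which is already needed to state the theorem.

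The second theorem concerns the polynomials
\[
F(x,y)=\sum_{k,l}f_{k,l}\,x^ky^l,\qquad
M(x,y)=\sum_{a\le b}\mu(a,b)\,x^{\rk(b)}y^{\rk(a)} .
\]
Here $f_{k,l}$ counts the faces of $\Delta^m(\Phi)$ with $k$ positive and $l$ negative roots, the second sum runs over $NC_{(m)}(\gamma)$, and $\mu$ is the M\"obius function.\footnote{The definition displayed in the arXiv version of \cite{Tz} has the exponent $\rk(b)-\rk(a)$ on $x$. This is a misprint: the proof given there uses the normalization above.}

\begin{theorem}[{\cite[Theorem 1.2]{Tz}}]\label{FM}
For every finite root system $\Phi$ of rank $n$ and every $m\ge0$,
\[(1-y)^n\,F\Big(\frac{x+y}{1-y},\frac{y}{1-y}\Big)=M(-x,-y/x).\]
\end{theorem}

This identity was conjectured by F.~Chapoton \cite{Ch} for $m=1$ and by Armstrong \cite{Arm} in general. For $m=1$ there are proofs by C.~Athanasiadis \cite{At} and by P.~Biane and M.~Josuat-Verg\`es \cite{BJ}, and for general $m$ there is a verification type by type \cite{Kr,KM}. The proof in \cite{Tz} combines an EL-labeling, an analysis of links, and the equality of the $h$-polynomial of $\Delta^m(\Phi)$ with the rank polynomial of $NC_{(m)}(\gamma)$, which is obtained there by comparing tables. We replace all of this by the observation that the $M$-triangle solves a first order differential equation. The equality just mentioned becomes a consequence, namely the case $x=0$.

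Several ingredients have appeared before, although we prove all that we use.
\begin{itemize}
\item The bilinear form, the criterion of Lemma \ref{l:adm} and the inequalities of Lemma \ref{l:sign} come from \cite{BW}, whose treatment of $m=1$ is the closest precedent for Section \ref{s:faces}. For quivers the form is the Euler form, and Lemma \ref{l:form}(i) reflects the Auslander--Reiten formula; compare \cite{Tho,Zh,BRT}.
\item A division of the vertices into $mh+2$ blocks permuted by the rotation is described in \cite[Section 2.2]{JV2}.
\item Lemma \ref{l:inc} is known from \cite{ABW,BW}. See \cite{DW} for a recent proof of the uniqueness assertion through Hecke algebras.
\item The relation $\lhd$ of Section \ref{s:inc} is the cover relation of the order $\sqsubset$ of \cite{JV1,BJ}. Lemma \ref{l:triple} is a symmetric form of the relation between Bruhat order and Kreweras complement found in \cite[Section 3]{BJ}.
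\item Differential recursions are standard for the $F$-triangle \cite{Ch,Kr}, and were used for the $H$-triangle in \cite{Th}.
\end{itemize}
The contribution of this paper is the direct route to Theorem \ref{main}, and the Leibniz rule and differential equation which give Theorem \ref{FM}. We have not seen the latter two in the literature.

Section \ref{s:pre} fixes notation and Section \ref{s:faces} proves Theorem \ref{main}. Section \ref{s:inc} studies increasing factorizations, and Section \ref{s:FM} applies them to Theorem \ref{FM}.

\section{Preliminaries}\label{s:pre}

Until Section \ref{s:FM}, $\Phi$ is irreducible and $m\ge1$. We rescale the roots so that $\alpha\cdot\alpha=2$, which affects none of the objects above. The reflection in $\alpha$ is then $R(\alpha)p=p-(p\cdot\alpha)\alpha$. For $\alpha\in\Pi$, we write $(p:\alpha)$ for the coefficient of $\alpha$ when $p\in\reals^n$ is expanded in the basis $\Pi$.

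\medskip
{\bf The absolute order:}
Let $l(w)$ be the least number of reflections with product $w$. It is invariant under conjugation. A tuple $(w_1,\ldots,w_k)$ is a \emph{minimal factorization} of $w=w_1\cdots w_k$ if $l(w)=\sum l(w_i)$, and $u\le w$ means that $(u,u^{-1}w)$ is one. The move $(u,v)\mapsto(v,v^{-1}uv)$ preserves minimality and can bring any chosen factors to the front. Hence \emph{every subsequence of a minimal factorization of $w$ is a minimal factorization of an element $\le w$}.

Let $\Fix(w)$ be the fixed space of $w$ and $\Mov(w)={\rm im}(I-w)=\Fix(w)^\perp$. We use Carter's lemma in the following form.

\begin{lemma}[{\cite[Lemma 2]{Ca}, \cite[Lemma 1.2.1]{Be}}]\label{l:carter}
Let $w\in W$ and $\beta\in\Phi$. Then $l(w)=\dim\Mov(w)$, and $R(\beta)\le w$ if and only if $\beta\in\Mov(w)$.
\end{lemma}

Since $\Mov(uv)\subseteq\Mov(u)+\Mov(v)$, a dimension count gives
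\begin{equation}\label{e:mov}
\Mov(w)=\Mov(w_1)\oplus\cdots\oplus\Mov(w_k)
\end{equation}
for every minimal factorization $(w_1,\ldots,w_k)$ of $w$.

\medskip
{\bf The poset $NC_{(m)}(\gamma)$:}
Put $\gamma_\pm=\prod_{\alpha\in\Pi_\pm}R(\alpha)$, $\gamma=\gamma_+\gamma_-$ and $NC(\gamma)=\{w:w\le\gamma\}$. The elements of $NC_{(m)}(\gamma)$ are the minimal factorizations $(w_1,\ldots,w_m)$ of elements of $NC(\gamma)$. They are compared entrywise, and the rank is $\sum l(w_i)$.

\medskip
{\bf The order on the roots:}
Let $h$ be the order of $\gamma$. Define \emph{layers} $L_j$, for $j\in\mathbb Z$, by
\[L_0=-\Pi_-,\qquad L_1=\Pi_+,\qquad L_{j+2}=\gamma L_j .\]
Steinberg's listing of the roots (\cite{St}; see also \cite[Section 3]{BW}) says that
\begin{equation}\label{e:st}
\Phi^+=L_1\sqcup\cdots\sqcup L_h,\qquad L_h=\Pi_-,\qquad L_{h+1}=-\Pi_+ .
\end{equation}
In particular $L_{j+h}=-L_j$ for all $j$. The total order $\prec$ on $\Phi^+\cup(-\Pi)$ lists $L_0,L_1,\ldots,L_{h+1}$ in turn. The roots in a layer are mutually orthogonal, so the order chosen inside a layer has no effect on $w_\tau$.

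\medskip
{\bf The complex $\Delta^m(\Phi)$:}
The vertices are the symbols $\alpha^k$, with $\alpha\in\Phi^+$ and $1\le k\le m$, or with $\alpha\in-\Pi$ and $k=1$. Set $\R(\alpha)=-\alpha$ for $\alpha\in\Pi_+\cup(-\Pi_-)$, and $\R(\alpha)=\gamma^{-1}\alpha$ for the other roots in $\Phi^+\cup(-\Pi)$. The \emph{rotation} is
\[
\R_m(\alpha^k)=\begin{cases}\alpha^{k+1}&\text{if $\alpha\in\Phi^+$ and $k<m$,}\\ \R(\alpha)^1&\text{otherwise.}\end{cases}
\]
\emph{Compatibility} \cite{FR} is the symmetric relation on distinct vertices determined by the following two rules (see also Remark \ref{r:deg}).
\begin{itemize}
\item[(C1)] Two vertices are compatible if and only if their images under $\R_m$ are.
\item[(C2)] For $\alpha\in\Pi$, the vertices $(-\alpha)^1$ and $\beta^k$ are compatible if and only if $(\beta:\alpha)=0$.
\end{itemize}
The faces of $\Delta^m(\Phi)$ are the sets of pairwise compatible vertices. For a reducible root system one takes the join of the complexes of the components.

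\section{Proof of Theorem \ref{main}}\label{s:faces}

Let $(\omega_\alpha)_{\alpha\in\Pi}$ be the basis dual to $\Pi$. Every simple reflection fixes $\omega_\alpha$ except $R(\alpha)$, which subtracts $\alpha$ from it. Therefore
\begin{equation}\label{e:omega}
(I-\gamma)\omega_\alpha=\alpha\quad(\alpha\in\Pi_+),\qquad
(I-\gamma^{-1})\omega_\alpha=\alpha\quad(\alpha\in\Pi_-).
\end{equation}
The operators $I-\gamma$ and $I-\gamma^{-1}$ have the same image, so $I-\gamma$ is invertible and $l(\gamma)=n$. Define
\[\langle p,q\rangle=\big((I-\gamma)^{-1}p\big)\cdot q .\]

\begin{lemma}\label{l:form}
For all $p,q\in\reals^n$:
\begin{itemize}
\item[(i)] $\langle q,\gamma^{-1}p\rangle=-\langle p,q\rangle$. In particular the form is $\gamma$-invariant.
\item[(ii)] $\langle\alpha,p\rangle=(p:\alpha)$ if $\alpha\in\Pi_+$, and $\langle p,\alpha\rangle=(p:\alpha)$ if $\alpha\in\Pi_-$.
\end{itemize}
Consequently, for $\alpha,\beta$ in the same layer, $\langle\alpha,\beta\rangle$ is $1$ if $\alpha=\beta$ and $0$ otherwise.
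\end{lemma}

\begin{proof}
If $p=(I-\gamma)p'$ and $q=(I-\gamma)q'$, then both sides of (i) equal $p'\cdot\gamma q'-p'\cdot q'$. Using (i) twice gives the invariance. Part (ii) is (\ref{e:omega}), since $I-\gamma^{-1}$ is the transpose of $I-\gamma$. The last assertion holds in $L_0$ and $L_1$ by (ii), and hence in every layer.
\end{proof}

Call a sequence of roots $(\beta_1,\ldots,\beta_k)$ \emph{admissible} if $w=R(\beta_1)\cdots R(\beta_k)$ satisfies $w\le\gamma$ and $l(w)=k$. Since $n\le l(w)+l(w^{-1}\gamma)$ and $l(w)\le k$, this is equivalent to
\begin{equation}\label{e:adm}
l(w^{-1}\gamma)=n-k .
\end{equation}

\begin{lemma}\label{l:adm}
A sequence $(\beta_1,\ldots,\beta_k)$ is admissible if and only if $\langle\beta_i,\beta_j\rangle=0$ for all $i<j$.
\end{lemma}

\begin{proof}
Initial segments of admissible sequences are admissible. By induction, it is enough to decide when a root $\beta$ may be appended to an admissible sequence $(\beta_1,\ldots,\beta_k)$ with product $w$. By (\ref{e:adm}) the condition is $R(\beta)\le w^{-1}\gamma$, that is, $\beta\perp\Fix(w^{-1}\gamma)$.

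Let $B$ be the span of the $\beta_i$. If $w^{-1}\gamma p=p$, then $(I-\gamma)p=(I-w)p\in B$. Thus $\Fix(w^{-1}\gamma)\subseteq(I-\gamma)^{-1}B$, and equality holds because the left side has dimension $k$. So the condition is that $\langle\beta_i,\beta\rangle=0$ for all $i$.
\end{proof}

Assign to a vertex $\alpha^k$ with $\alpha\in L_j\subseteq\Phi^+$ the \emph{level} $(k-1)h+j$. The roots in $-\Pi_-$ get level $0$ and those in $-\Pi_+$ get level $mh+1$.

\begin{lemma}\label{l:pair}
Let $\alpha^k$ and $\beta^l$ be distinct vertices, the level of the first being at least that of the second. They are compatible if and only if $\langle\alpha,\beta\rangle=0$.
\end{lemma}

\begin{proof}
Call such a pair \emph{null} if $\langle\alpha,\beta\rangle=0$. When the levels agree, the pair is null in either order by Lemma \ref{l:form}, so this is a symmetric relation. It satisfies (C2) by Lemma \ref{l:form}(ii), because $-\Pi_+$ has the highest level and $-\Pi_-$ the lowest.

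To check (C1), call a vertex \emph{low} if its level is at most $(m-1)h+1$, and \emph{high} otherwise. By (\ref{e:st}) and the definition of $\R_m$:
\begin{itemize}
\item on a low vertex, $\R_m$ keeps the root up to sign and adds $h$ to the level;
\item on a high vertex, of level $(m-1)h+j$ with $2\le j\le h+1$, it applies $\gamma^{-1}$ to the root, and the new level is $j-2<h$.
\end{itemize}
So if both vertices are low, or both are high, their order is kept and the value of the form is unchanged up to sign. If $\alpha^k$ is high and $\beta^l$ is low, their order is reversed and the new value is $\langle\pm\beta,\gamma^{-1}\alpha\rangle=\mp\langle\alpha,\beta\rangle$. This proves (C1).

Finally, $\R$ sends a positive root either to $-\Pi$ or two layers down. Hence some power of $\R_m$ moves any given vertex into $-\Pi$, and only one relation can satisfy both (C1) and (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
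List the elements of $\s$ by decreasing level, and let $\beta_1,\ldots,\beta_k$ be the underlying roots. Then
\[R(\beta_1)\cdots R(\beta_k)=w_{\s_+}w_{\s^m}\cdots w_{\s^1}w_{\s_-}.\]
By Lemma \ref{l:pair}, $\s$ is a face if and only if $\langle\beta_i,\beta_j\rangle=0$ for all $i<j$. By Lemma \ref{l:adm}, this holds if and only if the product is $\le\gamma$ and has length $k$. The tuple in the theorem cuts this word of $k$ reflections into $m$ consecutive pieces. So the last condition says precisely that the tuple lies in $NC_{(m)}(\gamma)$ and has rank $k$.
\end{proof}

\begin{remark}\label{r:deg}
Compatibility can also be defined through degrees, where $d(\alpha)=\lceil j/2\rceil$ for $\alpha\in L_j\subseteq\Phi^+$. For positive roots and $k>l$, that definition declares $\alpha^k,\beta^l$ compatible when the uncolored pair $\alpha,\beta$ is compatible, if $d(\alpha)>d(\beta)$, and when $\R(\alpha),\beta$ is, if $d(\alpha)\le d(\beta)$. In all other cases the colors are ignored. The two definitions agree by \cite{FR}, and this also follows from Lemma \ref{l:pair}. Indeed, for $m=1$ the lemma turns the first test into $\langle\alpha,\beta\rangle=0$. It turns the second into $\langle-\alpha,\beta\rangle=0$ if $\alpha\in\Pi_+$, and into $\langle\beta,\gamma^{-1}\alpha\rangle=0$ otherwise. All three say $\langle\alpha,\beta\rangle=0$.
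\end{remark}

\section{Increasing factorizations in $NC(\gamma)$}\label{s:inc}

This section supplies the two facts about $NC(\gamma)$ on which Theorem \ref{FM} depends, Lemmas \ref{l:inc} and \ref{l:triple}.

\begin{lemma}\label{l:sign}
If $\alpha\prec\beta$ are positive roots, then $\langle\alpha,\beta\rangle\ge0\ge\langle\beta,\alpha\rangle$.
\end{lemma}

\begin{proof}
We claim that $\langle\alpha,\beta\rangle\ge0$ whenever $\alpha\in L_i$, $\beta\in L_j$ and $i\le j<i+h$. By $\gamma$-invariance we may take $i\in\{1,2\}$. If $i=1$, then $\beta\in\Phi^+$ and $\langle\alpha,\beta\rangle=(\beta:\alpha)\ge0$. If $i=2$, then $\alpha=-\gamma\alpha'$ with $\alpha'\in\Pi_-$, and $\beta\in\Phi^+\cup(-\Pi_+)$. Hence $\langle\alpha,\beta\rangle=\langle\beta,\alpha'\rangle=(\beta:\alpha')\ge0$.

The claim gives the first inequality. When $i<j$, applying it to $\beta\in L_j$ and $-\alpha\in L_{i+h}$ gives the second. When $i=j$, both values are $0$.
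\end{proof}

For $w\in NC(\gamma)$, let $\Phi_w=\Phi\cap\Mov(w)$. This is a root system with positive system $\Phi_w^+=\Phi_w\cap\Phi^+$. An \emph{increasing factorization} of $w$ is a minimal factorization $w=R(\beta_1)\cdots R(\beta_k)$ by positive roots $\beta_1\prec\cdots\prec\beta_k$.

\begin{lemma}\label{l:inc}
Every $w\in NC(\gamma)$ has exactly one increasing factorization, and its roots are the simple roots of $\Phi_w^+$.
\end{lemma}

\begin{proof}
If $w\ne\id$, let $\beta_1$ be the least root of $\Phi_w^+$. By Lemma \ref{l:carter} and (\ref{e:mov}), we have $\Mov(w)=\reals\beta_1\oplus\Mov(w')$ for $w'=R(\beta_1)w$. So all roots of $\Phi^+_{w'}$ come after $\beta_1$, and existence follows by induction.

Now take any increasing factorization. Its roots form a basis of $\Mov(w)$. By Lemmas \ref{l:adm} and \ref{l:sign}, $\langle\beta_i,\beta_j\rangle$ is $0$ for $i<j$ and is $\le0$ for $i>j$, while $\langle\beta_i,\beta_i\rangle=1$. Let $\beta=\sum c_j\beta_j\in\Phi^+_w$. Lemma \ref{l:sign} gives
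\begin{align*}
0\le\langle\beta_i,\beta\rangle&=c_i+\sum_{j<i}c_j\langle\beta_i,\beta_j\rangle&&\text{if }\beta_i\preceq\beta,\\
0\le\langle\beta,\beta_i\rangle&=c_i+\sum_{j>i}c_j\langle\beta_j,\beta_i\rangle&&\text{if }\beta_i\succ\beta .
\end{align*}
Upward induction on $i$ in the first line, and downward induction in the second, show that every $c_i$ is nonnegative. Thus the $\beta_i$ are the simple roots of $\Phi_w^+$, and uniqueness follows.
\end{proof}

Write $w'\lhd w$ if $w'$ is obtained by deleting one letter from the increasing factorization of $w$. There are $l(w)$ such elements, since their moved spaces are distinct. The increasing factorization is a reduced word in the simple reflections of $\Phi_w$. Hence the roots of $\Phi^+_w$ which $w$ makes negative are the roots $R(\beta_k)\cdots R(\beta_{i+1})\beta_i$ \cite[Section 1.7]{Hu}. Multiplying $w$ on the right by the reflection in this root deletes the $i$-th letter. So if $\beta\in\Phi$ and $w'=wR(\beta)$ has length $l(w)-1$, then $\beta\in\Phi_w$, $w'\beta=-w\beta$, and
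\begin{equation}\label{e:test}
w'\lhd w\iff\text{the roots $\beta$ and $w'\beta$ have the same sign.}
\end{equation}
Below, $[P]$ is $1$ if the statement $P$ is true and $0$ if it is false.

\begin{lemma}\label{l:triple}
If $(u,t,v)$ is a minimal factorization of $w\in NC(\gamma)$ and $t$ is a reflection, then
\[[u\lhd ut]+[v\lhd tv]=1+[uv\lhd w].\]
\end{lemma}

\begin{proof}
Let $t=R(\beta)$ with $\beta\in\Phi^+$. We have $u=ut\,R(\beta)$, $v=tv\,R(v^{-1}\beta)$ and $uv=w\,R(v^{-1}\beta)$. By (\ref{e:test}), the three brackets record, respectively, that $u\beta$ is positive, that $v^{-1}\beta$ is positive, and that $u\beta$ and $v^{-1}\beta$ have the same sign. The identity therefore holds unless both roots are negative.

Suppose they are. Then $uv\lhd w$, so $\Mov(uv)$ is spanned by the simple roots of $\Phi_w^+$ other than one of them, say $\beta_i$. By (\ref{e:mov}) this subspace contains $\Mov(u)$ but not $\beta$. Thus $\beta\in\Phi_w^+$ has a positive coefficient on $\beta_i$, and $u\beta\in\beta+\Mov(u)$ has the same coefficient. Then $u\beta$ is positive, a contradiction.
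\end{proof}

\begin{example}
In type $A_2$, let $\Pi_+=\{\alpha_1\}$, $\Pi_-=\{\alpha_2\}$ and $\theta=\alpha_1+\alpha_2$, so that $\alpha_1\prec\theta\prec\alpha_2$. The form vanishes on exactly three pairs of positive roots, namely $(\alpha_1,\alpha_2)$, $(\theta,\alpha_1)$ and $(\alpha_2,\theta)$. These give the three factorizations of $\gamma$ into two reflections. Only the first is increasing, so $R(\alpha_1),R(\alpha_2)\lhd\gamma$, while $R(\theta)\lhd\gamma$ fails. By Lemma \ref{l:pair}, each of the three pairs is an edge when colored $(2,1)$, and the last two are also edges when colored $(1,1)$ or $(2,2)$. These are the seven edges of $\Delta^2(A_2)$ with positive vertices.
\end{example}

\section{Proof of Theorem \ref{FM}}\label{s:FM}

For $m=0$ the complex is the simplex on $-\Pi$, the poset is a point, and both sides equal $1$. Both sides are also multiplicative over irreducible components, because the complex is a join and the poset is a product. We may therefore keep the assumptions of Section \ref{s:pre}.

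The functions $NC(\gamma)\to\mathbb Q[x,y,z]$ form an associative algebra under
\[(f*g)(w)=\sum f(u)g(v),\]
where the sum runs over the minimal factorizations $(u,v)$ of $w$. The unit $\epsilon$ is the indicator function of $\id$, and $f$ is invertible whenever $f(\id)=1$. Powers and inverses below refer to $*$. For a polynomial $\xi$, put $\zeta_\xi(w)=\xi^{l(w)}$; in particular $\zeta_0=\epsilon$. For $J\subseteq\Pi$, let $\gamma_J$ be the subword of $\gamma_+\gamma_-$ formed by the reflections in the roots of $J$.

We first write both triangles in this algebra.

\begin{lemma}\label{l:M}
$M(-x,-y/x)=\big((\zeta_y*\zeta_{-x}^{-1})^m*\zeta_1\big)(\gamma)$.
\end{lemma}

\begin{proof}
In $NC(\gamma)$, the elements $c$ of an interval $[a,b]$ correspond to the minimal factorizations $(a^{-1}c,c^{-1}b)$ of $a^{-1}b$. Hence $\mu(a,b)=\zeta_1^{-1}(a^{-1}b)$. Since lengths add in a convolution, $\zeta_{-x}^{-1}(v)=(-x)^{l(v)}\zeta_1^{-1}(v)$.

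If $b\in NC_{(m)}(\gamma)$ and $a_i\le b_i$ for all $i$, write $b_i=a_iv_i$ and $\gamma=b_1\cdots b_mv$. Then $(a_1,v_1,\ldots,a_m,v_m,v)$ is a minimal factorization of $\gamma$, so $a\in NC_{(m)}(\gamma)$. Every minimal factorization of $\gamma$ with $2m+1$ factors arises in this way from exactly one pair $a\le b$. The interval $[a,b]$ is the product of the intervals $[a_i,b_i]$, so this pair contributes
\[\mu(a,b)(-x)^{\rk(b)-\rk(a)}y^{\rk(a)}=\prod_{i=1}^m\zeta_y(a_i)\,\zeta_{-x}^{-1}(v_i)\]
to $M(-x,-y/x)$. Summing gives the result.
\end{proof}

\begin{lemma}\label{l:F}
We have
\[(1-y)^nF\Big(\frac{x+y}{1-y},\frac{y}{1-y}\Big)=\sum_{J\subseteq\Pi}y^{n-|J|}\big(\zeta_{-x-y}^{-m}*\zeta_{1-y}\big)(\gamma_J).\]
\end{lemma}

\begin{proof}
Let $\chi_\beta$ be the indicator function of $R(\beta)$. By Lemma \ref{l:inc}, $\zeta_{-\xi}$ is the product of the factors $\epsilon-\xi\chi_\beta$ over $\beta\in\Phi^+$, in increasing order. As $\chi_\beta*\chi_\beta=0$, its inverse is the product of the factors $\epsilon+\xi\chi_\beta$ in decreasing order. Expand the $m$-th power of this inverse, labeling its $m$ copies by the colors $m,\ldots,1$. We obtain
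\[\big(\zeta_{-x-y}^{-m}*\zeta_{1-y}\big)(\gamma_J)=\sum_\tau(x+y)^{|\tau|}(1-y)^{|J|-|\tau|},\]
where $\tau$ runs over the sets of colored positive roots for which $w_\tau=w_{\tau^m}\cdots w_{\tau^1}$ satisfies $l(w_\tau^{-1}\gamma_J)=|J|-|\tau|$.

Given $J$ and any set $\tau$ of colored positive roots, put $\s=\tau\cup\{(-\alpha)^1:\alpha\in\Pi\setminus J\}$. Then $|J|-|\tau|=n-|\s|$ and $\gamma=w_{\s_+}\gamma_Jw_{\s_-}$. Hence $w_\tau^{-1}\gamma_J$ is conjugate to $(w_{\s_+}w_\tau w_{\s_-})^{-1}\gamma$. By Theorem \ref{main} and (\ref{e:adm}), the condition on $\tau$ says exactly that $\s$ is a face. So each face contributes $(x+y)^{|\tau|}y^{n-|J|}(1-y)^{n-|\s|}$ to both sides.
\end{proof}

The two expressions are connected by the operator
\[(\delta f)(w)=\sum_{w'\lhd w}f(w').\]
Call $f$ a \emph{solution} if $\partial f/\partial z=\delta f$. There are $l(w)$ elements $w'\lhd w$, each of length $l(w)-1$. Hence $\zeta_{z+\xi}$ is a solution for every $\xi\in\mathbb Q[x,y]$.

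\begin{lemma}\label{l:sol}
If $f_1,f_2,f_3$ are solutions and $f_2$ is invertible, then $f_1*f_2^{-1}*f_3$ is a solution.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of the set of reflections, and let $f,g$ be arbitrary. Multiply the identity of Lemma \ref{l:triple} by $f(u)g(v)$ and sum over all such triples $(u,t,v)$ with product $w$. The reflection $t$ is determined by $u$, $v$ and $w$, and every minimal factorization $(u,v)$ of an element $w'\lhd w$ occurs. This gives
\[(\delta f)*g+f*(\delta g)=f*\chi*g+\delta(f*g).\]
Thus $\nabla=\delta-\partial/\partial z$ obeys the Leibniz rule
\[\nabla(f*g)=(\nabla f)*g+f*(\nabla g-\chi*g).\]
Take $g=f_2^{-1}*f_3$. With $f=f_2$ the rule reads $0=f_2*(\nabla g-\chi*g)$, so $\nabla g=\chi*g$. With $f=f_1$ it then reads $\nabla(f_1*g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FM}]
By Lemma \ref{l:sol} and induction on $m$,
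\[K_z=\big(\zeta_z*\zeta_{z-x-y}^{-1}\big)^m*\zeta_{z+1-y}\]
is a solution. Its values at $z=y$ and $z=0$ are
\[K_y=(\zeta_y*\zeta_{-x}^{-1})^m*\zeta_1,\qquad K_0=\zeta_{-x-y}^{-m}*\zeta_{1-y}.\]
The increasing factorization of $\gamma_J$ consists of the roots of $J$. Therefore $(\delta^jf)(\gamma)=j!\sum_{|J|=n-j}f(\gamma_J)$ for every $f$. Since $\delta$ commutes with $\partial/\partial z$, Taylor's formula for the polynomial $K_z(\gamma)$ gives
\[K_y(\gamma)=\sum_{j\ge0}\frac{y^j}{j!}\,(\delta^jK_0)(\gamma)=\sum_{J\subseteq\Pi}y^{n-|J|}K_0(\gamma_J).\]
By Lemmas \ref{l:M} and \ref{l:F}, this is the required identity.
\end{proof}

\end{document}
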